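\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}

\title[Stability of a quasi-isometric center]{Plaque Expansivity and Continuity of Entropy for Quasi-isometric Center Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study partially hyperbolic diffeomorphisms whose iterates act quasi-isometrically on an invariant center foliation. We prove that they are plaque expansive, for any dimension of the center and with no recurrence assumption. This confirms the Hirsch--Pugh--Shub plaque expansivity conjecture for this class. As a consequence, these diffeomorphisms are structurally stable up to leaf conjugacy and stably dynamically coherent.

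When the center is one-dimensional, we show that each of them is a continuity point of the topological entropy in the $C^1$ topology, which confirms a conjecture of Saghin and Yang for this class. We also show that having quasi-isometric center is not an open property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A diffeomorphism $f$ of a closed manifold $M$ is partially hyperbolic if it preserves a dominated splitting $TM=E^s\oplus E^c\oplus E^u$, with $E^s$ uniformly contracted and $E^u$ uniformly expanded. A perturbation can change the dynamics in the center direction completely, so one does not expect stability up to conjugacy. Two weaker forms of stability are expected instead. An invariant center foliation should persist, together with the way its leaves are permuted. If the center is one-dimensional, the topological entropy should also change only slightly.

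Both expectations run into the same difficulty. The orbits of a perturbation drift along the center leaves, and the holonomy of the center foliation is in general not Lipschitz. A small drift might therefore cancel the expansion in the unstable direction. This paper shows that it cannot do so when the center leaves are stretched by a bounded amount.

Let $W^c$ be an $f$-invariant foliation tangent to $E^c$, and let $W^c_r(x)$ denote the ball of radius $r$ about $x$ in its leaf. We say that $f$ has \emph{quasi-isometric center} if there are $r,R>0$ such that
\begin{equation}\label{eq:QI}
f^n(W^c_r(x))\subset W^c_R(f^nx)
\end{equation}
for all $x\in M$ and all $n\in\Z$. If \eqref{eq:QI} holds for all $n\geq0$, we say that the center is \emph{forward bounded}. If it holds for all $n\leq 0$, we say that it is \emph{backward bounded}.

The quasi-isometric class contains the center isometries, the systems with topologically neutral center \cite{BZ}, those with uniformly compact center foliation \cite{BB}, and the discretized Anosov flows \cite{BFFP,Mar}. It is also the setting of the invariance principle of Crovisier and Poletti \cite{CP}. In dimension three, Feng \cite{Feng} proved that its non-wandering members are skew products or discretized Anosov flows, up to finite lifts and iterates. A similar classification was obtained independently by Espitia, Martinchich and Potrie \cite{EMP}. Our arguments use no classification and work in every dimension.

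\subsection{Plaque expansivity and structural stability}

An invariant foliation is \emph{plaque expansive} if two pseudo-orbits that make small jumps along its leaves, and stay close to each other for all time, must lie in the same plaques (Definition~\ref{def:PE}). Hirsch, Pugh and Shub \cite{HPS} showed that this property makes a normally hyperbolic foliation structurally stable. They asked whether it always holds, and the question has become known in the following form.

\begin{conj}[Plaque expansivity conjecture]\label{conj:HPS}
Every invariant center foliation of a partially hyperbolic diffeomorphism is plaque expansive.
\end{conj}

Plaque expansivity is known for $C^1$ center foliations and for center isometries \cite{HPS}, and when the center is Lyapunov stable in both time directions \cite{HHU}. It is also known when the strong foliations are quasi-isometrically embedded in the universal cover \cite{Ham}, which is a different condition from \eqref{eq:QI}. The closest results to ours are those of Bohnet and Bonatti \cite{BB} for uniformly compact center foliations, and of Martinchich \cite{Mar} for discretized Anosov flows. Each of these two proofs uses the global structure of its model: finite holonomy in the first case, and the expansivity of the center flow in the second. To our knowledge, the case of a general quasi-isometric center was open, even for one-dimensional center.

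\begin{mainthm}\label{thm:A}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed manifold with quasi-isometric center foliation $W^c$ of any dimension. Then $f$ is dynamically coherent, and the foliations $W^c$, $W^{cs}$ and $W^{cu}$ are plaque expansive.
\end{mainthm}

The hypothesis only concerns distances inside the center leaves. It allows positive entropy and exponential growth of curves within a leaf, as well as infinite holonomy. By the theory of \cite{HPS}, we obtain the following.

\begin{mainthm}\label{thm:B}
Let $f$ be as in Theorem~\ref{thm:A}. Every diffeomorphism $g$ sufficiently $C^1$-close to $f$ is dynamically coherent and has a plaque expansive center foliation $W^c_g$. Moreover, $(g,W^c_g)$ is leaf conjugate to $(f,W^c)$.
\end{mainthm}

\subsection{Continuity of the topological entropy}

For partially hyperbolic diffeomorphisms with one-dimensional center, the topological entropy is upper semicontinuous in the $C^1$ topology \cite{LVY}. Lower semicontinuity is harder, because a measure with zero center exponent need not be approximated by horseshoes. The following conjecture is stated in \cite{SY}.

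\begin{conj}[Saghin--Yang]\label{conj:SY}
The topological entropy is continuous on the space of $C^1$ partially hyperbolic diffeomorphisms with one-dimensional center.
\end{conj}

Hua, Saghin and Xia \cite{HSX} proved that the entropy is locally constant when the strong foliations stably carry unique non-trivial homology classes. Saghin and Yang \cite{SY} proved continuity near time-one maps of Anosov flows. Approximation by horseshoes is available on an open and dense subset of the robustly transitive systems \cite{YZ}. Our next result needs no homological assumption, no flow and no recurrence, and it uses \eqref{eq:QI} in only one time direction.

\begin{mainthm}\label{thm:C}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed manifold with a one-dimensional invariant center foliation. If the center is forward bounded or backward bounded, in particular if it is quasi-isometric, then $\htop\colon\mathrm{Diff}^1(M)\to\R$ is continuous at $f$.
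\end{mainthm}

The perturbations of a time-one map of an Anosov flow are discretized Anosov flows. Theorem~\ref{thm:C} therefore contains the result of \cite{SY} for Anosov flows.

\subsection{Quasi-isometry under perturbation}

For uniformly compact center foliations and for discretized Anosov flows, nearby diffeomorphisms belong to the same class. One might hope that Theorem~\ref{thm:B} extends in the same way. It does not.

\begin{mainthm}\label{thm:D}
There is a smooth partially hyperbolic diffeomorphism of a closed $5$-manifold, isometric along its one-dimensional center, that is a $C^\infty$ limit of partially hyperbolic diffeomorphisms with no quasi-isometric center foliation.
\end{mainthm}

\subsection{Remarks and organization}

We prove Conjectures~\ref{conj:HPS} and~\ref{conj:SY} only under the stated boundedness hypotheses. We make no claim about them for arbitrary center behavior.

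The starting point is the mechanism that Feng \cite[Section~3]{Feng} uses to obtain integrability and completeness. A piece of center leaf stays bounded under iteration. One may therefore iterate until a transverse distance reaches a scale at which mere continuity of the foliation controls the holonomy. Earlier forms of this mechanism appear in \cite{BW,BB,BFFP,Mar,CP}. In particular, the coherence and completeness statements of Section~\ref{sec:complete} are known for one-dimensional center \cite{Mar,Feng}, and completeness is known for dynamically coherent systems \cite{CP}.

We use the mechanism quantitatively. We measure a short unstable segment by its \emph{escape time}, the number of iterates it needs to reach a fixed size. Such dynamical gauges go back to Fathi \cite{Fat} and Hamenst\"adt \cite{Hamen}. The main new estimate, Proposition~\ref{prop:delay}, says that a local center-stable holonomy changes the escape time by at most an additive constant $K$, however short the segment is. Along a pseudo-orbit with small jumps, the drift accumulated in $N$ steps is a single local holonomy. Thus $N$ steps reduce the escape time by at least $N-K$. This estimate takes the place of the Lipschitz holonomy used in \cite{HPS} for $C^1$ foliations, and it yields both Theorem~\ref{thm:A} and Theorem~\ref{thm:C}.

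Section~\ref{sec:pre} fixes notation and states the results that we quote. Section~\ref{sec:gap} proves a pigeonhole lemma that lets us work with distances alone in leaves of any dimension. Section~\ref{sec:complete} constructs the center-stable foliation. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:PE}, Theorem~\ref{thm:C} in Section~\ref{sec:entropy}, and Theorem~\ref{thm:D} in Section~\ref{sec:example}.

\section{Center foliations and their perturbations}\label{sec:pre}

\subsection{Quasi-isometry in the center}

Throughout, $f$ is a $C^1$ partially hyperbolic diffeomorphism of a closed manifold $M$, in the pointwise sense. We fix an adapted metric \cite{Gou} and constants $0<\lambda<1<\mu$ such that
\[
\|Df|_{E^s}\|\leq\lambda,\qquad \|Df^{-1}|_{E^u}\|\leq\lambda,\qquad \|Df^{\pm1}\|\leq\mu .
\]
The boundedness conditions \eqref{eq:QI} do not depend on the metric.

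A \emph{foliation} is a continuous foliation whose leaves are $C^1$ and tangent to a continuous distribution. We write $\mF_r(x)$ for the closed ball of radius $r$ about $x$ in the intrinsic metric of its leaf, and $\mF_r(X)=\bigcup_{x\in X}\mF_r(x)$. The strong foliations are $W^s$ and $W^u$. The intrinsic distance in $W^u$ is $d^u$, and we set $d^u(p,q)=\infty$ for points on different leaves. The diffeomorphism is \emph{dynamically coherent} if there are invariant foliations $W^{cs}$ and $W^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$.

We use two standard consequences of compactness, valid for any foliation $\mF$ of $M$.
\begin{itemize}
\item[(F1)] Given $R,r>0$, every ball $\mF_R(w)$ is covered by a number of leafwise balls of radius $r$ that is bounded independently of $w$.
\item[(F2)] Given $R,\eta>0$, there is $\eta'>0$ such that if $d(w,w')\leq\eta'$, then $\mF_R(w')$ lies in the $\eta$-neighborhood of $\mF_{R+1}(w)$.
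\end{itemize}

We call an invariant foliation $\mF$ \emph{forward bounded} if there are $r,R>0$ with $f^n(\mF_r(x))\subset\mF_R(f^nx)$ for all $x\in M$ and $n\geq0$. Cutting a leafwise path into pieces of length at most $r$ shows that every $r>0$ then admits such an $R$.

\subsection{Local product structure}

Suppose that $W^c$ is an invariant center foliation. We do not assume dynamical coherence. The following facts come from the stable manifold theory of \cite[Section~6]{HPS} and from transversality. There are $r_0\in(0,1)$ and $C\geq1$ such that
\[
\Sigma(x)=W^s_{r_0}(W^c_{r_0}(x))
\]
is an embedded $C^1$ disc tangent to $E^s\oplus E^c$ that depends continuously on $x$. If $d=d(x,y)\leq r_0/C$, then $W^u_{r_0}(y)$ meets $\Sigma(x)$ in a single point $[x,y]$. This point depends continuously on $(x,y)$, and
\begin{equation}\label{eq:product}
[x,y]\in W^u_{Cd}(y)\cap W^s_{Cd}(W^c_{Cd}(x)).
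\end{equation}
We take $r_0$ small enough that $d^u$ is continuous on the compact set of pairs $\{d^u\leq r_0\}$. We fix once and for all
\[
\rho=r_0/(4\mu).
\]

\subsection{Plaque expansivity}

\begin{defn}\label{def:PE}
Let $\mF$ be an $f$-invariant foliation. A sequence $(x_n)$ is a \emph{$\delta$-pseudo-orbit respecting $\mF$} if $x_{n+1}\in\mF_\delta(fx_n)$ for every $n$. The foliation is \emph{plaque expansive} if there is $\delta>0$ with the following property. Whenever $(x_n)_{n\in\Z}$ and $(y_n)_{n\in\Z}$ are $\delta$-pseudo-orbits respecting $\mF$ with $d(x_n,y_n)\leq\delta$ for all $n$, the point $y_0$ lies in the plaque $\mF_{r_0}(x_0)$.
\end{defn}

An invariant foliation tangent to $E^c$, $E^s\oplus E^c$ or $E^c\oplus E^u$ is normally hyperbolic. In the last two cases one of the normal bundles is zero. We use the stability theorem in the following form.

\begin{thm}[{\cite[Theorem~7.1]{HPS}; see also \cite{PSW}}]\label{thm:HPS}
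Let $\mF$ be a plaque expansive invariant foliation tangent to one of these three bundles, and let $\delta>0$. Every $g$ sufficiently $C^1$-close to $f$ has a plaque expansive invariant foliation $\mF_g$ tangent to the corresponding bundle of $g$. There is a homeomorphism $\mathfrak h$ of $M$ that carries the leaves of $\mF$ to those of $\mF_g$ and satisfies
\[
\mathfrak h^{-1}\circ g\circ\mathfrak h(x)\in\mF_\delta(fx)\qquad\text{for all }x\in M.
\]
\end{thm}

The homeomorphism $\mathfrak h$ is called a \emph{leaf conjugacy}.

Liao, Viana and Yang proved that the topological entropy is upper semicontinuous at every diffeomorphism that is $C^1$-away from homoclinic tangencies. Partially hyperbolic diffeomorphisms with one-dimensional center have this property, which gives the next statement.

\begin{thm}[\cite{LVY}]\label{thm:LVY}
If $f$ is partially hyperbolic with $\dim E^c=1$, then $\htop$ is upper semicontinuous at $f$ in the $C^1$ topology.
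\end{thm}

\section{Unstable pairs near a bounded piece of leaf}\label{sec:gap}

In this section $\mF$ is any foliation whose tangent bundle is contained in $E^s\oplus E^c$.

When the leaves have dimension greater than one, a path inside a ball $\mF_R(w)$ can be very long and can wind around loops with non-trivial holonomy. Continuity of the foliation gives no control along such a path. We use instead the fact that $\mF_R(w)$ has boundedly many sheets.

\begin{lem}\label{lem:gap}
For every $R>0$ there is $\eta=\eta(\mF,R)>0$ with the following property. For each $w\in M$ there is $a\in(0,\rho)$ such that no two points $p,q$ in the $\eta$-neighborhood of $\mF_R(w)$ satisfy $d^u(p,q)=a$.
\end{lem}

\begin{proof}
Let $k$ be the codimension of $\mF$. Choose small foliation boxes $U_1,\dots,U_m$, with continuous maps $\pi_i\colon U_i\to\R^k$ whose level sets are the plaques. Choose compact sets $V_i\subset U_i$ and a number $r_1\in(0,\rho)$ such that:
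\begin{itemize}
\item[(a)] every closed ball of radius $2r_1$ in $M$ is contained in some $V_i$;
\item[(b)] every leafwise ball of radius $r_1$ that meets $V_i$ lies in a single plaque of $U_i$;
\item[(c)] no plaque of $U_i$ contains two distinct points $p,q$ with $d^u(p,q)\leq r_1$.
\end{itemize}
Condition (c) can be met because $E^u$ is transverse to $E^s\oplus E^c$.

For $0<a\leq r_1$, put
\[
I(a)=\bigcup_{i=1}^m\bigl\{\,|\pi_i(p)-\pi_i(q)| \;:\; p,q\in V_i,\ d^u(p,q)=a\,\bigr\}.
\]
By (c), this is a compact subset of $(0,\infty)$. By uniform continuity of $\pi_i$ on $V_i$, we have $\max I(a)\to0$ as $a\to0$.

By (F1) there is $P$ such that every ball $\mF_R(w)$ is covered by $P$ leafwise balls of radius $r_1$. Set $Q=mP^2$. Choose successively $r_1\geq a_0>a_1>\dots>a_Q>0$ so that the sets $I(a_j)$ are pairwise disjoint. Let $\sigma>0$ be the least distance between two of these sets. Choose $\eta\leq r_1$ so that $|\pi_i(v)-\pi_i(v')|<\sigma/4$ whenever $v,v'\in V_i$ and $d(v,v')\leq\eta$.

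Fix $w$, and cover $\mF_R(w)$ by leafwise balls $B_1,\dots,B_P$ of radius $r_1$. We claim that one of the numbers $a_j$ has the required property. Suppose not. Then for each $j$ there are points $p_j,q_j$ with $d^u(p_j,q_j)=a_j$, and points $\hat p_j,\hat q_j\in\mF_R(w)$ with $d(p_j,\hat p_j)\leq\eta$ and $d(q_j,\hat q_j)\leq\eta$. By (a), these four points lie in a common set $V_i$. Assign to $j$ a triple $(i,l,l')$, where $i$ is such an index, $\hat p_j\in B_l$ and $\hat q_j\in B_{l'}$.

There are $Q$ triples and $Q+1$ indices, so two indices $j\neq j'$ receive the same triple. By (b), $\pi_i(\hat p_j)=\pi_i(\hat p_{j'})$ and $\pi_i(\hat q_j)=\pi_i(\hat q_{j'})$. Hence the numbers
\[
|\pi_i(p_j)-\pi_i(q_j)|\in I(a_j)\qquad\text{and}\qquad|\pi_i(p_{j'})-\pi_i(q_{j'})|\in I(a_{j'})
\]
differ by less than $\sigma$. This contradicts the definition of $\sigma$.
\end{proof}

A distance that starts at zero and varies continuously cannot jump over the omitted value. This gives the form of the lemma that we shall use.

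\begin{prop}\label{prop:confine}
Let $R>0$ and $\eta=\eta(\mF,R)$. Let $(p_t)$ and $(q_t)$, $t\in[0,1]$, be continuous paths with $p_0=q_0$ and $d^u(p_t,q_t)\leq r_0$ for all $t$. Suppose that, for some $n\geq0$ and $w\in M$, both paths $f^np_t$ and $f^nq_t$ stay in the $\eta$-neighborhood of $\mF_R(w)$. Then
\[
d^u(f^np_1,f^nq_1)<\rho .
\]
\end{prop}

\begin{proof}
Put $d_j(t)=d^u(f^jp_t,f^jq_t)$. We first check that $\min\{d_n,\rho\}$ is continuous at each $t_0$.

If $d_n(t_0)>\rho$, then $d_n>\rho$ near $t_0$, because the set $\{d^u\leq\rho\}$ is closed. If $d_n(t_0)\leq\rho$, then $d_j(t_0)\leq\rho$ for all $0\leq j\leq n$. The function $d_0$ is continuous. If $j<n$ and $d_j$ is continuous at $t_0$, then near $t_0$ we have $d_j<2\rho$ and hence $d_{j+1}<r_0$. So $d_{j+1}$ is continuous at $t_0$. By induction, $d_n$ is continuous at $t_0$.

Now $d_n(0)=0$, and by Lemma~\ref{lem:gap} the function $d_n$ omits some value $a\in(0,\rho)$. Therefore $d_n(1)<a$.
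\end{proof}

\section{Complete invariant foliations}\label{sec:complete}

From here until the end of Section~\ref{sec:entropy}, we assume that $f$ has a forward bounded invariant center foliation $W^c$. We fix $R_0$ such that
\begin{equation}\label{eq:R0}
f^n(W^c_1(x))\subset W^c_{R_0}(f^nx)\qquad\text{for all }x\in M,\ n\geq0 .
\end{equation}

\begin{lem}\label{lem:coherent}
If $0<\delta\leq r_0/(2C)$, then for every $x\in M$ we have
\[
W^c_\delta(W^s_\delta(x))\subset W^s_{2C\delta}(W^c_{2C\delta}(x)).
\]
\end{lem}

\begin{proof}
Let $y\in W^s_\delta(x)$ and $z\in W^c_\delta(y)$. Let $q_t$ be a path that runs from $x$ to $y$ inside $W^s_\delta(x)$, and then from $y$ to $z$ inside $W^c_\delta(y)$. For each $t$ there is a point $y_t\in W^s_\delta(x)$ with $q_t\in W^c_\delta(y_t)$. Put $p_t=[x,q_t]$. Then $p_0=q_0=x$, and by \eqref{eq:product} we have $d^u(p_t,q_t)\leq r_0$ and $p_t\in W^s_{2C\delta}(W^c_{2C\delta}(x))$.

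By \eqref{eq:R0}, the point $f^np_t$ lies within distance $\lambda^n$ of $W^c_{R_0}(f^nx)$. Also, $f^nq_t\in W^c_{R_0}(f^ny_t)$ and $d(f^ny_t,f^nx)\leq\lambda^n$. Let $\eta=\eta(W^c,R_0+1)$. By (F2), for all large $n$ both paths $f^np_t$ and $f^nq_t$ lie in the $\eta$-neighborhood of $W^c_{R_0+1}(f^nx)$.

Proposition~\ref{prop:confine} gives $d^u(f^np_1,f^nz)<\rho$ for all large $n$. Since $f$ expands unstable distances, $z=p_1$.
\end{proof}

\begin{prop}\label{prop:cs}
There is an invariant foliation $W^{cs}$ tangent to $E^s\oplus E^c$ whose local leaves are open subsets of the discs $\Sigma(x)$. It is forward bounded. It is also complete, meaning that $W^{cs}(x)=W^s(W^c(x))$ for every $x$.
\end{prop}

\begin{proof}
Fix $r\ll r_0$, and let $D(x)$ be the interior of $W^s_r(W^c_r(x))$ in $\Sigma(x)$. Let $y\in D(x)$, say $y\in W^s_r(x')$ with $x'\in W^c_r(x)$. By Lemma~\ref{lem:coherent} applied at $x'$, the center plaque $W^c_r(y)$ lies in $\Sigma(x)$, far from its boundary. Hence $D(y)\subset\Sigma(x)$. Both sets are $C^1$ submanifolds of the same dimension, so $D(x)$ and $D(y)$ agree near $y$.

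Thus any two of the discs $D(\cdot)$ agree near each common point. They vary continuously and are transverse to $W^u$, so they are the plaques of a foliation $W^{cs}$. This foliation is invariant and is subfoliated by $W^s$ and $W^c$.

For small $t$, \eqref{eq:product} gives
\begin{equation}\label{eq:csball}
W^{cs}_t(x)\subset W^s_{Ct}(W^c_{Ct}(x)).
\end{equation}
By \eqref{eq:R0}, $f^n(W^{cs}_t(x))\subset W^{cs}_{R_0+1}(f^nx)$ for $n\geq0$. So $W^{cs}$ is forward bounded.

For completeness we follow \cite{Feng}. Let $y\in W^s(x)$ and $z\in W^c(y)$. There is $R$ such that, for each $n\geq 0$, the points $f^ny$ and $f^nz$ are joined by a center path of length at most $R$. Inside a leaf of $W^{cs}$, the center holonomy along such a path is defined on a stable disc about $f^ny$ whose radius depends only on $R$. For large $n$ this disc contains $f^nx$. Then $W^s(f^nz)$ meets $W^c(f^nx)$, so $z\in W^s(W^c(x))$. Hence $W^s(W^c(x))$ is saturated by both $W^s$ and $W^c$, and it equals $W^{cs}(x)$.
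\end{proof}

\section{Plaque expansivity}\label{sec:PE}

\subsection{Escape times and holonomy}

\begin{defn}
For $z\in W^u(x)$, the \emph{escape time} of the pair $(x,z)$ is
\[
T(x,z)=\inf\{n\geq0:\ d^u(f^nx,f^nz)\geq\rho\}.
\]
\end{defn}

We have $T(x,z)=\infty$ if and only if $z=x$. Unstable distances increase under $f$, so for $n\geq0$,
\begin{equation}\label{eq:shift}
d^u(f^nx,f^nz)<\rho\quad\Longrightarrow\quad T(f^nx,f^nz)=T(x,z)-n>0 .
\end{equation}

Choose $r_*\in(0,\rho)$ so small that the following holds whenever $x'\in W^{cs}_{r_*}(x)$. For each $v\in W^u_{r_*}(x)$, the sets $W^{cs}_{r_0}(v)$ and $W^u_{r_0}(x')$ meet in exactly one point $H(v)$, and $H(v)$ depends continuously on $v$. We call $(x,z;x',z')$ a \emph{rectangle} if
\[
z\in W^u_{r_*}(x),\qquad z'\in W^u_{r_*}(x'),\qquad x'\in W^{cs}_{r_*}(x),\qquad z'\in W^{cs}_{r_*}(z).
\]
In that case $H(x)=x'$ and $H(z)=z'$, and $(x',z';x,z)$ is also a rectangle.

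\begin{prop}\label{prop:delay}
There is an integer $K\geq 1$ such that every rectangle $(x,z;x',z')$ satisfies
\[
T(x,z)-K\leq T(x',z')\leq T(x,z)+K .
\]
\end{prop}

\begin{proof}
By symmetry it suffices to prove the first inequality. If $z=x$, then $z'=x'$ and both times are infinite. So assume that $T(x,z)<\infty$.

By Proposition~\ref{prop:cs} there is $R$ with $f^n(W^{cs}_1(v))\subset W^{cs}_R(f^nv)$ for all $v\in M$ and $n\geq0$. Let $\eta=\eta(W^{cs},R+1)$. Let $\eta'\in(0,r_*)$ be given by (F2) for the foliation $W^{cs}$ and the constants $R$ and $\eta$. Choose $K\geq1$ with $\lambda^{K-1}\rho\leq\eta'$. This choice does not depend on the rectangle.

Put $n=T(x,z)-K$. If $n\leq0$ there is nothing to prove, so assume $n>0$. At time $T(x,z)-1$ the two orbits are at unstable distance less than $\rho$. Hence
\[
d^u(f^nx,f^nz)\leq\lambda^{K-1}\rho\leq\eta'.
\]
Let $z_t$ be a path from $x$ to $z$ in $W^u(x)$ such that $f^nz_t$ stays in $W^u_{\eta'}(f^nx)$. Then $z_t\in W^u_{r_*}(x)$, so $q_t=H(z_t)$ is a continuous path from $x'$ to $z'$ in $W^u_{r_0}(x')$.

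Since $q_t\in W^{cs}_1(z_t)$, we have $f^nq_t\in W^{cs}_R(f^nz_t)$. Also $d(f^nz_t,f^nx)\leq\eta'$. By the choice of $\eta'$, the whole path $f^nq_t$ lies in the $\eta$-neighborhood of $W^{cs}_{R+1}(f^nx)$. So does its initial point $f^nx'$. Apply Proposition~\ref{prop:confine} to $q_t$ and the constant path $p_t=x'$. We obtain $d^u(f^nx',f^nz')<\rho$, that is, $T(x',z')>n$.
\end{proof}

\begin{cor}\label{cor:holder}
There is $C'>0$ such that every rectangle satisfies
\[
d^u(x',z')\leq C'\,d^u(x,z)^{\theta},\qquad\text{where }\theta=\frac{\log(1/\lambda)}{\log\mu}.
\]
In other words, the local holonomies of $W^{cs}$ between unstable leaves are H\"older continuous.
\end{cor}

\begin{proof}
We may assume $z\neq x$. The definition of the escape time gives $\rho\leq\mu^{T(x,z)}d^u(x,z)$ and $d^u(x',z')\leq\lambda^{T(x',z')-1}\rho$. Combine these with $T(x',z')\geq T(x,z)-K$.
\end{proof}

\subsection{Escape times along pseudo-orbits}

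For nearby points $x$ and $y$, the point $[y,x]$ is the intersection of the local unstable leaf of $x$ with the local center-stable leaf of $y$. We define
\[
\tau(x,y)=T\bigl(x,[y,x]\bigr).
\]
Thus $\tau(x,y)=\infty$ if and only if $x$ and $y$ lie in the same local center-stable leaf.

\begin{prop}\label{prop:block}
For each integer $N\geq1$ there is $\delta_N>0$ with the following property. If $(x_i)_{i=0}^N$ and $(y_i)_{i=0}^N$ are $\delta_N$-pseudo-orbits respecting $W^{cs}$, and $d(x_i,y_i)\leq\delta_N$ for all $i$, then
\[
\tau(x_0,y_0)\geq\tau(x_N,y_N)+N-K .
\]
\end{prop}

\begin{proof}
Write $\delta=\delta_N$ and $z_i=[y_i,x_i]$. Let $d^{cs}$ denote the intrinsic distance in $W^{cs}$. Since $f$ expands lengths by a factor at most $\mu$, induction gives
\[
d^{cs}(f^Nx_0,x_N)\leq N\mu^N\delta,\qquad d^{cs}(f^Ny_0,y_N)\leq N\mu^N\delta .
\]
By \eqref{eq:product}, $d^u(x_i,z_i)\leq C\delta$ and $d^{cs}(y_i,z_i)\leq2C\delta$. Therefore
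\[
d^u(f^Nx_0,f^Nz_0)\leq C\mu^N\delta,\qquad d^{cs}(f^Nz_0,z_N)\leq(2C\mu^N+N\mu^N+2C)\,\delta .
\]
Choose $\delta$ so small that all these bounds are less than $r_*$. Then $(f^Nx_0,f^Nz_0;x_N,z_N)$ is a rectangle. By Proposition~\ref{prop:delay} and \eqref{eq:shift},
\[
T(x_N,z_N)\leq T(f^Nx_0,f^Nz_0)+K=T(x_0,z_0)-N+K. \qedhere
\]
\end{proof}

The order of the choices matters here. The constant $K$ is fixed first, and only the size of the jumps depends on $N$.

\begin{thm}\label{thm:onesided}
Suppose that $f$ has a forward bounded center foliation. There is $\delta>0$ with the following property. If $(x_n)_{n\geq0}$ and $(y_n)_{n\geq0}$ are $\delta$-pseudo-orbits respecting $W^{cs}$, and $d(x_n,y_n)\leq\delta$ for all $n\geq0$, then $y_0\in W^{cs}_{2C\delta}(x_0)$. The same holds for every smaller $\delta$. In particular, $W^{cs}$ is plaque expansive.
\end{thm}

\begin{proof}
Take $N=K+1$ and $\delta\leq\delta_N$. Applying Proposition~\ref{prop:block} to $j$ consecutive blocks gives
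\[
\tau(x_0,y_0)\geq\tau(x_{jN},y_{jN})+j\geq j
\]
for every $j\geq1$. Hence $\tau(x_0,y_0)=\infty$, that is, $x_0=[y_0,x_0]$. The conclusion follows from \eqref{eq:product}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Suppose that the center is quasi-isometric. It is then forward bounded for both $f$ and $f^{-1}$. Proposition~\ref{prop:cs} provides the foliations $W^{cs}$ and $W^{cu}$, so $f$ is dynamically coherent.

A $\delta$-pseudo-orbit of $f$ respecting an invariant foliation, read backwards, is a $\mu\delta$-pseudo-orbit of $f^{-1}$ respecting the same foliation. Theorem~\ref{thm:onesided}, applied to $f$ and to $f^{-1}$, therefore shows that $W^{cs}$ and $W^{cu}$ are plaque expansive.

Now let $(x_n)_{n\in\Z}$ and $(y_n)_{n\in\Z}$ be $\delta$-pseudo-orbits respecting $W^c$, with $d(x_n,y_n)\leq\delta$ for all $n$. They also respect $W^{cs}$ and $W^{cu}$. If $\delta$ is small, Theorem~\ref{thm:onesided} shows that $y_0$ lies in both the local center-stable leaf and the local center-unstable leaf of $x_0$.

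By \eqref{eq:csball}, $y_0$ lies in the local stable leaf of a point $w$ in the local center leaf of $x_0$. Both $y_0$ and $w$ belong to the local center-unstable leaf of $x_0$, and this leaf meets each local stable leaf at most once. Hence $y_0=w$. So $W^c$ is plaque expansive. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

By Theorem~\ref{thm:A}, Theorem~\ref{thm:HPS} applies to each of $W^{cs}$, $W^{cu}$ and $W^c$. The first two applications show that every $g$ near $f$ has invariant foliations tangent to its center-stable and center-unstable bundles. The third provides the plaque expansive foliation $W^c_g$ and the leaf conjugacy. \qed

\section{Continuity of the topological entropy}\label{sec:entropy}

In this section the center foliation is forward bounded and one-dimensional. For a homeomorphism $F$ of $M$, write
\[
B_F(x,n,\eps)=\{y:\ d(F^ix,F^iy)\leq\eps\ \text{ for }0\leq i<n\}.
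\]
Let $S_F(n,\eps)$ be the least number of such balls needed to cover $M$. Recall that
\[
\htop(F)=\sup_{\eps>0}\ \limsup_{n\to\infty}\frac1n\log S_F(n,\eps).
\]

\subsection{Perturbations along center-stable leaves}

The following estimate requires no smoothness of the perturbation.

\begin{prop}\label{prop:entropy}
For each integer $N>K$ there is $\delta>0$ with the following property. If $F$ is a homeomorphism of $M$ with $F(x)\in W^{cs}_\delta(fx)$ for all $x$, then
\[
\htop(F)\geq\Bigl(1-\frac KN\Bigr)\htop(f).
\]
\end{prop}

\begin{proof}
Take $\delta\leq\delta_N$ with $2C\delta\leq r_*$. Fix $\eps>0$, and choose an integer $k$ with $\lambda^k\leq\eps$. For a large integer $j$, put
\[
m=j(N-K)-K .
\]
Let $B=B_F(x,jN+1,\delta)$. We shall cover $f^k(B)$ by a number of balls $B_f(\cdot,m-2k,3\eps)$ that grows linearly in $m$.

\emph{Step 1: each point of $B$ follows a point of the center arc $J=W^c_1(x)$.} Let $y\in B$. The $F$-orbits of $x$ and $y$ are $\delta$-pseudo-orbits of $f$ respecting $W^{cs}$, and they stay $\delta$-close up to time $jN$. Applying Proposition~\ref{prop:block} to $j$ consecutive blocks gives $\tau(x,y)\geq j(N-K)$.

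Put $z=[y,x]$ and $x'=[x,y]$. By \eqref{eq:product} and the choice of $\delta$, the quadruple $(x,z;x',y)$ is a rectangle. Proposition~\ref{prop:delay} gives $T(x',y)\geq m$. Hence
\[
d(f^ix',f^iy)\leq\lambda^k\rho\leq\eps\qquad\text{for }0\leq i<m-k .
\]
By \eqref{eq:product} again, there is $w\in J$ with $x'\in W^s_1(w)$. Then $d(f^ix',f^iw)\leq\eps$ for $i\geq k$. Therefore
\begin{equation}\label{eq:follow}
d(f^iy,f^iw)\leq2\eps\qquad\text{for }k\leq i<m-k .
\end{equation}

\emph{Step 2: the arc $J$ contains few distinguishable orbits.} The center is one-dimensional, so \eqref{eq:R0} shows that each $f^i(J)$, $i\geq0$, has length at most $2R_0$. For each $0\leq i<m$, choose at most $2R_0/\eps+2$ points that cut $f^i(J)$ into arcs of length at most $\eps$. Pull all these points back to $J$, and call the resulting set $E$. It has at most $m(2R_0/\eps+2)$ points. It cuts $J$ into arcs whose first $m$ iterates have length at most $\eps$. Hence each $w\in J$ belongs to $B_f(e,m,\eps)$ for some $e\in E$.

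\emph{Step 3: counting.} By \eqref{eq:follow} and Step 2,
\[
f^k(B)\subset\bigcup_{e\in E}B_f(f^ke,\,m-2k,\,3\eps).
\]
Let $B$ range over a minimal cover of $M$. Since $f^k(M)=M$, we obtain
\[
S_f(m-2k,3\eps)\leq m\,(2R_0/\eps+2)\,S_F(jN+1,\delta).
\]
Take logarithms, divide by $j$, and let $j\to\infty$. The integers $m-2k$ form an arithmetic progression, and $S_f(n,3\eps)$ is non-decreasing in $n$. It follows that
\[
(N-K)\limsup_{n\to\infty}\frac1n\log S_f(n,3\eps)\leq N\,\htop(F).
\]
The number $\delta$ does not depend on $\eps$, so we may let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Inversion is continuous on $\mathrm{Diff}^1(M)$ and preserves the topological entropy. We may therefore assume that the center is forward bounded. By Theorem~\ref{thm:LVY}, it remains to prove lower semicontinuity at $f$.

Fix $N>K$, and let $\delta$ be given by Proposition~\ref{prop:entropy}. The foliation $W^{cs}$ is plaque expansive by Theorem~\ref{thm:onesided}. By Theorem~\ref{thm:HPS}, every $g$ sufficiently $C^1$-close to $f$ is topologically conjugate to a homeomorphism $F=\mathfrak h^{-1}\circ g\circ\mathfrak h$ with $F(x)\in W^{cs}_\delta(fx)$ for all $x$. Hence
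\[
\htop(g)=\htop(F)\geq\Bigl(1-\frac KN\Bigr)\htop(f).
\]
Since $N$ is arbitrary, $\liminf_{g\to f}\htop(g)\geq\htop(f)$. \qed

\section{Loss of quasi-isometry under perturbation}\label{sec:example}

The example is a product in which one factor decides when the other is accelerated. We arrange that, of two points on one center leaf, only the leading one is ever accelerated.

\subsection{The family}

Let $A$ be a hyperbolic automorphism of $\T^2$. Let $\phi$ be a smooth transitive Anosov flow on a closed $3$-manifold $Y$, with a metric for which it has unit speed. The map $f=A\times\phi_1$ is partially hyperbolic on $\T^2\times Y$. Its center leaves are the flow lines in the fibers $\{x\}\times Y$, and it acts isometrically along them.

Take a point $x_*\neq0$ homoclinic to the fixed point $0$ of $A$. Choose a smooth function $\alpha\colon\T^2\to[0,1]$ that equals $1$ near $x_*$ and vanishes near the rest of the closure of the orbit of $x_*$. Concatenate long pieces of this orbit and apply the shadowing lemma. This gives an integer $n_*$ with the following property.
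\begin{itemize}
\item[(S1)] For every sequence $0\leq n_1<n_2<\cdots$ with $n_{k+1}-n_k\geq n_*$, there is $x\in\T^2$ such that $\alpha(A^nx)=1$ for $n\in\{n_k\}$, and $\alpha(A^nx)=0$ for all other $n\geq0$.
\end{itemize}

Take a closed orbit $O$ of $\phi$ and a non-closed orbit homoclinic to it. Choose a smooth function $\beta\colon Y\to[0,1]$ that vanishes near $O$ and equals $1$ near an arc of length $2$ of the homoclinic orbit. Shadow a pseudo-orbit that follows the homoclinic orbit infinitely often, with longer and longer stays near $O$ in between. This gives a constant $L\geq1$ and an orbit $y(s)=\phi_s(y_0)$ with the following property.
\begin{itemize}
\item[(S2)] There are times $s_1\geq L+2$ and $s_{k+1}\geq s_k+2L+k+n_*+5$ such that $\beta(y(s))=0$ for all $s\geq0$ outside the windows $[s_k,s_k+L]$. Each window contains a closed interval $J_k$ of length $1$ on which $\beta(y(s))=1$.
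\end{itemize}
This orbit is not closed, because it visits $\{\beta=1\}$ infinitely often with unbounded gaps.

For $0<t\leq1$, define
\[
g_t(x,y)=\bigl(Ax,\ \phi_{1+t\alpha(x)\beta(y)}(y)\bigr).
\]
Then $g_t\to f$ in the $C^\infty$ topology as $t\to0$. For small $t$, the map $g_t$ is a partially hyperbolic diffeomorphism. It preserves the line field $E^c$ of $f$, so this line field is also its center bundle. The line field is smooth, hence $W^c$ is the only foliation tangent to it.

\subsection{Proof of Theorem~\ref{thm:D}}

Fix a small $t>0$. We show that the center of $g_t$ is not forward bounded. Parametrize the center leaf through $(A^nx,y_0)$ by $s\mapsto(A^nx,y(s))$. In these arc length parameters, the step from time $n$ to time $n+1$ is
\[
s\longmapsto s+1+t\,\alpha(A^nx)\,\beta(y(s)).
\]

We define the times $n_k$ first and choose $x$ afterwards. Put $a_0=L+1$, and let $a_n$ increase by $1$ at each step. The only exceptions are the times $n_k$, at which it increases by $1+t$. Here $n_k$ is the first time at which $a_n\in J_k$. This time exists because $J_k$ is closed of length $1$, and the steps that approach it have length $1$. By (S2), $n_{k+1}-n_k\geq n_*$.

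Let $x$ be given by (S1) for this sequence. Then $a_n$ is the parameter of $g_t^n(x,y(L+1))$.

Let $b_n$ be the parameter of $g_t^n(x,y(0))$. We claim that $b_n=n$ for all $n\geq0$. Suppose that this holds up to time $n$. If $n$ is not one of the $n_k$, then $\alpha(A^nx)=0$, so $b_{n+1}=n+1$. If $n=n_k$, then
\[
a_n-b_n=L+1+(k-1)t\qquad\text{and}\qquad a_n\in[s_k,s_k+L].
\]
Thus $s_k-L-k\leq b_n\leq s_k-1$. By (S2), $b_n$ lies before the $k$-th window and after all the earlier ones. So $\beta(y(b_n))=0$, and again $b_{n+1}=n+1$. This proves the claim.

At time $n_k+1$, the two points are therefore at center distance $L+1+kt$, which tends to infinity with $k$. Hence the center foliation of $g_t$ is not forward bounded, and in particular it is not quasi-isometric. \qed

\end{document}
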